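# The sample complexity of mixed-integer convex scenario optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a program with $n$ integer variables, $d$ continuous variables and a random convex constraint. How many sampled constraints ensure that, with probability $1-\delta$, the optimum violates a fresh constraint with probability at most $\varepsilon$? The best previous general bound is exponential in $n$. We show that the answer is

$$\Theta\!\left(\frac{(n+1)(n+d)+\log(1/\delta)}{\varepsilon}\right).$$

We also give a different decision rule, with no worse cost, that needs only $O((n\log(n+1)+d+\log(1/\delta))/\varepsilon)$ samples. This is optimal up to the factor $\log(n+1)$. It implies an approximate form of Doignon's theorem in which the Helly number $2^n$ drops to $O(\varepsilon^{-1}n\log(n+1))$.

## 1. Introduction

Let $n,d\ge0$, $D=n+d\ge1$ and $M=\mathbb Z^n\times\mathbb R^d$. An *instance* consists of a compact convex set $X\subset\mathbb R^D$, a convex function $f:\mathbb R^D\to\mathbb R$, and a random closed convex set $C\subseteq\mathbb R^D$ with unknown distribution. The *violation probability* of a point $x$ is $V(x)=\Pr(x\notin C)$.

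Given independent copies $C_1,\dots,C_N$ of $C$, the *scenario program* is

$$J_N=\min\{f(x):x\in M\cap X\cap C_1\cap\dots\cap C_N\}.$$

Its solution, with ties broken lexicographically, is denoted $x_N^*$. Every event that mentions a solution is understood to include the event that this program is feasible. We ask how large $N$ must be to guarantee $\Pr(V(x_N^*)>\varepsilon)\le\delta$ for all instances, where $\varepsilon,\delta\in(0,1)$.

### Previous results

For $n=0$ the answer is $\Theta((d+\log(1/\delta))/\varepsilon)$, by work of Calafiore and Campi [7] and Campi and Garatti [9]. With integer variables, three kinds of bounds are known.

* **General convex constraints.** Calafiore, Lyons and Fagiano [8] obtained a tail bound that gives $N=O((2^n(d+1)+\log(1/\delta))/\varepsilon)$. De Loera, La Haye, Oliveros and Roldán-Pensado [14] proved similar bounds for more general domains. Both rest on the Helly number of $M$, which is exactly $2^n(d+1)$ [3, 15].
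* **Integer variables with small range.** If the integer part can take $H$ values, a union bound gives $O((d+\log H+\log(1/\delta))/\varepsilon)$. See Mohajerin Esfahani, Sutter and Lygeros [22], and Luedtke and Ahmed [21] for $d=0$. This gives no bound in terms of $n$ and $d$ alone.
* **Constraints with a simple description.** Lam and Li [18] regard a decision $x$ as the classifier $C\mapsto\mathbf 1[x\in C]$ and bound infeasibility by the VC dimension of these classifiers. See also [1, 13]. For general convex constraints this dimension is infinite once $D\ge2$.

The exponential cost of the general bound is pointed out in [16, 22, 23]. To our knowledge it has remained open whether this cost is necessary: no subexponential upper bound and no superlinear lower bound in the dimension was known. The recent results of Cheng, Zheng, Molinaro and Basu [10] on integer variables concern random objectives over a fixed feasible set, and do not address this question.

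### New results

Put

$$\kappa=(n+1)(n+d),\qquad k=n(n+1)+(2n+1)(d+1),\qquad W=3^n(n!)^{5/2}.$$

Then $k\le3\kappa$ and $\ln W=O(\kappa)$. All implied constants in this paper are absolute.

**Theorem 1 (the scenario program).**

(a) *For every instance, $\Pr(V(x_N^*)>\varepsilon)\le\delta$ whenever*

$$N\ge\lceil1/\varepsilon\rceil\,\lceil13k+4\ln(2W/\delta)\rceil .$$

(b) *Let $\varepsilon\le1/4$ and $\delta\le1/2$. For all $n,d$ there is an instance for which $\Pr(V(x_N^*)>\varepsilon)\le\delta$ forces*

$$N\ge\max\left\{\frac{\kappa}{64\varepsilon},\ \frac{\ln(1/\delta)}{4\varepsilon}\right\}.$$

*This instance has a linear objective, and each of its scenario programs has a unique optimum.*

Call a decision rule *admissible* if, whenever the scenario program is feasible, it uses $X$, $f$ and the samples to return a point $\hat x\in X\cap M$ with $f(\hat x)\le J_N$. Such a rule inherits every upper bound on the cost of the scenario solution.

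**Theorem 2 (a nearly optimal rule).** *There is an absolute constant $c_0$ such that the following hold.*

(a) *If*

$$N\ge c_0\,\frac{n\ln(n+1)+d+\ln(1/\delta)}{\varepsilon},\tag{1}$$

*then some admissible rule satisfies $\Pr(V(\hat x)>\varepsilon)\le\delta$ for every instance.*

(b) *For $\varepsilon\le1/4$ and $\delta\le1/2$, every admissible rule with this guarantee needs $N\ge\max\{D/(8\varepsilon),\ln(1/\delta)/(4\varepsilon)\}$.*

Thus solving the scenario program is optimal in the continuous case, but is suboptimal by a factor $\Omega(n/\log n)$ when there are $n\ge2$ integer variables.

**Corollary 3 (approximate Doignon theorem).** *Let $\mathcal F$ be a finite family of convex sets in $\mathbb R^D$, and let $N$ satisfy (1) with $\delta=1/2$. If every $N$ or fewer members of $\mathcal F$ share a point of $M$, then some point of $M$ lies in at least $(1-\varepsilon)|\mathcal F|$ members.*

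For $d=0$, a lattice point in *all* members requires checking $2^n$-tuples [15]. The fractional Helly theorem of Bárány and Matoušek [4] uses $(n+1)$-tuples, but yields only a small, dimension-dependent fraction of the members.

### Method

We use the classifier viewpoint of Lam and Li [18], but count only those classifiers that arise as optima of subfamilies of the constraints. Although the full class has infinite VC dimension, these optima obey a Sauer-type bound with exponent $k$ (Proposition 5). We prove it by turning Lenstra's recursion [19] into a sample compression scheme [20]. A shattering construction shows that the exponent has the right order. Theorem 2 avoids the recursion by means of a lemma on monotone maps of the Boolean cube.

## 2. Preliminaries

Let $[m]=\{1,\dots,m\}$, and let $\pi:\mathbb R^D\to\mathbb R^n$ be the projection onto the integer coordinates. Write $x\prec y$ if $(f(x),x)$ is lexicographically smaller than $(f(y),y)$. The sets $\{x:x\prec y\}$ and $\{x:x\preceq y\}$ are convex, and every nonempty compact set has a $\prec$-least point.

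We work on a complete probability space. The operations that we apply to random closed sets (intersections, projections and sums of compact sets, affine hulls, lexicographic minima) preserve measurability.

We use three classical facts.

**Helly's theorem.** Let $Y$ be a convex subset of an $r$-dimensional affine space. If $Y$ misses the intersection of finitely many convex sets, then it misses the intersection of at most $r+1$ of them.

**The centroid inequality.** If $K$ is an $r$-dimensional compact convex set with centroid $g$, then $-(K-g)\subseteq r(K-g)$.

**The flatness theorem** [5, §VII.8]. If a convex body in $\mathbb R^j$ contains no integer point, then for some nonzero $u\in\mathbb Z^j$ the values of $\langle u,\cdot\rangle$ on it lie in an interval of length $j^{5/2}$.

The same conclusion holds, with length $2j^{5/2}$, for every nonempty bounded convex set $P$ without integer points. Indeed, take $p$ in the relative interior of $P$. Then $(p+\overline P)/2$ is a compact subset of $P$, so a small closed neighbourhood of it is a convex body without integer points.

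## 3. Proof of Theorem 1(a)

Fix closed convex sets $G_1,\dots,G_m$. For $S\subseteq[m]$, put $K_S=X\cap\bigcap_{i\in S}G_i$. If $K_S\cap M\ne\emptyset$, let $x(S)$ be its $\prec$-least point.

A *lattice flat* is the affine hull of a nonempty subset of $\mathbb Z^n$. If $A$ is a lattice flat of dimension $j$, the pair $(A,A\cap\mathbb Z^n)$ is affinely isomorphic to $(\mathbb R^j,\mathbb Z^j)$.

**Lemma 4 (certificates).** *Let $A$ be a lattice flat of dimension $j$. Suppose that $x(T)$ exists and $\pi x(T)\in A$. For $B\subseteq T$ put*

$$R(B)=\{x\in K_B:\pi x\in A,\ x\preceq x(T)\}.$$

(i) *If $j=0$, there is $B\subseteq T$ with $|B|\le d+1$ and $R(B)=\{x(T)\}$.*

(ii) *If $j\ge1$, there is $B\subseteq T$ with $|B|\le2(j+d+1)$ such that $\pi R(B)\cap\mathbb Z^n$ is covered by at most $3j^{5/2}$ lattice flats of dimension $j-1$.*

*Proof.* The set $R^-=\{x\in R(T):x\prec x(T)\}$ is bounded and convex, and it contains no point of $M$. Hence $\pi R^-$ contains no integer point.

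If $j=0$, it follows that $R^-$ is empty. Apply Helly's theorem in the $d$-dimensional space $\pi^{-1}(A)$, with $Y=\{x\in X:\pi x\in A,\ x\prec x(T)\}$. This proves (i).

Now let $j\ge1$, and identify $(A,A\cap\mathbb Z^n)$ with $(\mathbb R^j,\mathbb Z^j)$. There are a nonzero $u\in\mathbb Z^j$ and an interval $[\alpha,\beta]$ of length at most $2j^{5/2}$ such that

$$\alpha\le\langle u,\pi x\rangle\le\beta\tag{2}$$

for all $x\in R(T)$. This is trivial if $R^-$ is empty. Otherwise flatness gives (2) on $R^-$, and $x(T)$ lies in the closure of $R^-$ because $R(T)$ is convex.

Apply Helly's theorem in the $(j+d)$-dimensional space $\pi^{-1}(A)$, with

$$Y=\{x\in X:\pi x\in A,\ x\preceq x(T),\ \langle u,\pi x\rangle>\beta\}.$$

Apply it again with "$<\alpha$" in place of "$>\beta$". We obtain $B\subseteq T$ of size at most $2(j+d+1)$ such that (2) holds on $R(B)$. The interval contains at most $2j^{5/2}+1\le3j^{5/2}$ integers. Each corresponding level set of $u$ either contains no integer point or is a lattice flat of dimension $j-1$. ∎

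**Proposition 5 (few optima).** *The number of distinct points $x(S)$, $S\subseteq[m]$, is at most $W\sum_{i\le k}\binom mi$.*

*Proof.* For each lattice flat $A$, list all sets $T$ with $\pi x(T)\in A$ in $\prec$-nonincreasing order of $x(T)$. For each listed $T$, fix a certificate $B(A,T)$ from Lemma 4. If $\dim A\ge1$, also fix and number the covering flats.

Given $S$ such that $x(S)$ exists, we construct lattice flats $A_n,\dots,A_0$ with $\dim A_j=j$ and $\pi x(S)\in A_j$. Start with $A_n=\mathbb R^n$. Given $A_j$, let $T_j$ be the first set $T$ in its list with $B(A_j,T)\subseteq S$. The set $S$ itself qualifies, so $T_j$ exists and $x(S)\preceq x(T_j)$. Hence $x(S)$ belongs to the set $R(B(A_j,T_j))$ of Lemma 4.

If $j\ge1$, then $\pi x(S)$ lies in one of the covering flats. Call this flat $A_{j-1}$ and record its number $\sigma_j\le3j^{5/2}$. If $j=0$, then $x(S)=x(T_0)$.

Let $B=\bigcup_{j=0}^nB(A_j,T_j)$. Then $B\subseteq S$ and

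$$|B|\le d+1+\sum_{j=1}^n2(j+d+1)=k.$$

The set $B$ and the sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ determine $x(S)$. Indeed, since $B(A_j,T_j)\subseteq B\subseteq S$, the set $T_j$ is also the first in the list of $A_j$ whose certificate is contained in $B$. So we can recover $T_n,A_{n-1},T_{n-1},\dots,T_0$ in turn. There are at most $W$ sequences $\sigma$. ∎

Choosing the first certificate in a fixed order, in the spirit of order compression schemes [12], means that we need not record which constraint was used at which level.

We now apply the double-sampling argument of Vapnik and Chervonenkis. As in [6], grouping the samples into blocks avoids a factor $\log(1/\varepsilon)$.

*Proof of Theorem 1(a).* Let $m=\lceil13k+4\ln(2W/\delta)\rceil$. Partition the samples into $m$ blocks, each of size at least $1/\varepsilon$. Let $G_i$ be the intersection of block $i$, so that $x_N^*=x([m])$. Let $(G_1',\dots,G_m')$ be an independent copy of $(G_1,\dots,G_m)$.

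Let $\mathcal E$ be the event that $x_N^*$ lies outside at least $m/2$ of the sets $G_i'$. Given a sample with $V(x_N^*)>\varepsilon$, the sets $G_i'$ exclude $x_N^*$ independently, each with probability at least $1-1/e>1/2$. Thus

$$\Pr(V(x_N^*)>\varepsilon)\le2\Pr(\mathcal E).$$

Swap each pair $(G_i,G_i')$ independently with probability $1/2$. This preserves the joint distribution. Condition on the $2m$ sets before swapping. By Proposition 5, the solution after swapping belongs to a fixed set of size at most

$$W\sum_{i\le k}\binom{2m}i\le W\,24^k(1+1/24)^{2m}\le W\,24^ke^{m/12}.$$

Fix a point $x$ in this set. For $\mathcal E$ to occur with solution $x$, at least $m/2$ pairs must have exactly one member containing $x$, and in every such pair that member must end up unprimed. This has probability at most $2^{-m/2}$. Therefore

$$\Pr(V(x_N^*)>\varepsilon)\le2W24^ke^{m/12}2^{-m/2}\le2W24^ke^{-m/4}\le\delta,$$

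where the last step uses $4\ln24<13$. ∎

**Remark.** The bound also holds for unbounded closed convex $X$, on the event that $x_N^*$ exists. On that event, $x_N^*$ is the solution for $X\cap[-r,r]^D$ for all large $r$, so Fatou's lemma applies.

## 4. The lower bounds

We construct at least $\kappa/8$ constraints that are shattered by the optima of their subfamilies. The idea is to use the same $p$ coordinates at many scales. At each scale, two integer variables lock in the $p$ bits chosen there, which frees the coordinates for the next scale.

Put

$$L=\lfloor n/4\rfloor,\qquad p=D-2L,\qquad h=(L+1)p,\qquad R=2^p+1.$$

Since $L+1\ge(n+1)/4$ and $p\ge D/2$, we have $h\ge\kappa/8$.

Write points of $\mathbb R^D$ as $(z_1,w_1,\dots,z_L,w_L,y)$ with $y\in\mathbb R^p$. All the coordinates $z_\ell,w_\ell$ are integer variables. For $b\in\{0,1\}^p$ let $c(b)=\sum_i2^{i-1}b_i$. For $a=(a_1,\dots,a_{L+1})\in(\{0,1\}^p)^{L+1}$, define $v(a)\in\mathbb Z^D$ by

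$$z_\ell=c(a_\ell),\qquad w_\ell=c(a_\ell)^2\quad(\ell\le L),\qquad y=\sum_{\ell=1}^{L+1}R^{L+1-\ell}a_\ell .$$

Define the polytopes

$$X=\operatorname{conv}\{v(a):\text{all }a\},\qquad P_{\ell,i}=\operatorname{conv}\{v(a):a_{\ell,i}=1\}\quad(\ell\in[L+1],\ i\in[p]).$$

Choose an integer $Q$ such that all $z_\ell$, all $w_\ell$ and $\sum_iy_i$ lie in $[0,Q-1]$ on $X$. Set

$$f=\sum_{\ell=1}^LQ^{2(L-\ell)+1}(Qz_\ell+w_\ell)+\sum_{i=1}^py_i .$$

On $X\cap M$, comparing values of $f$ is the same as comparing $(z_1,w_1,\dots,z_L,w_L,\sum_iy_i)$ lexicographically.

**Lemma 6 (shattering).** *For every $\alpha\in(\{0,1\}^p)^{L+1}$, the point $v(\alpha)$ is the unique minimizer of $f$ on*

$$M\cap X\cap\bigcap_{\alpha_{\ell,i}=1}P_{\ell,i}.$$

*Moreover, $v(\alpha)\notin P_{\ell,i}$ whenever $\alpha_{\ell,i}=0$.*

*Proof.* The point $v(\alpha)$ is feasible. Let $x=(z_1,w_1,\dots,z_L,w_L,y)$ be feasible with $f(x)\le f(v(\alpha))$. A *representation* of $x$ is a probability distribution on the patterns $a$ with $\mathbb E\,v(a)=x$. We show that the only representation of $x$ is the point mass at $\alpha$. This proves the first assertion, and taking $x=v(\alpha)$ proves the second.

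We prove by induction on $\ell$ that $a_\ell=\alpha_\ell$ almost surely in every representation. Assume this for all $t<\ell$. Then $x$ and $v(\alpha)$ agree in the coordinates $z_t,w_t$ for $t<\ell$. Put

$$r=R^{-(L+1-\ell)}\Big(y-\sum_{t<\ell}R^{L+1-t}\alpha_t\Big).$$

This vector does not depend on the representation, and every representation satisfies

$$r=\mathbb E\,a_\ell+\sum_{t>\ell}R^{\ell-t}\,\mathbb E\,a_t.\tag{3}$$

If $\alpha_{\ell,i}=1$, then $x\in P_{\ell,i}$. So some representation has $\mathbb E\,a_{\ell,i}=1$, and hence $r_i\ge1$.

Suppose $\ell\le L$. Each coordinate of the last sum in (3) is at most $1/(R-1)=2^{-p}$. Thus *every* representation has $\mathbb E\,a_{\ell,i}\ge1-2^{-p}$ whenever $\alpha_{\ell,i}=1$. Consequently

$$z_\ell=\mathbb E\,c(a_\ell)\ge(1-2^{-p})c(\alpha_\ell)>c(\alpha_\ell)-1.$$

Since $z_\ell$ is an integer, $z_\ell\ge c(\alpha_\ell)$. The inequality $f(x)\le f(v(\alpha))$ now forces $z_\ell=c(\alpha_\ell)$, and then $w_\ell\le c(\alpha_\ell)^2$. In every representation, $c(a_\ell)$ therefore has variance $w_\ell-z_\ell^2\le0$. As $c$ is injective, $a_\ell=\alpha_\ell$ almost surely.

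Suppose $\ell=L+1$. Then $\mathbb E\,a_\ell=r\ge\alpha_\ell$ coordinatewise, while $f(x)\le f(v(\alpha))$ gives $\sum_ir_i\le\sum_i\alpha_{\ell,i}$. So $\mathbb E\,a_\ell=\alpha_\ell$. Since $\alpha_\ell$ is a vertex of $[0,1]^p$, again $a_\ell=\alpha_\ell$ almost surely. ∎

*Proof of Theorem 1(b).* Let $C$ equal each $P_{\ell,i}$ with probability $2\varepsilon/h$, and let $C=X$ otherwise. Let $U$ be the number of distinct polytopes $P_{\ell,i}$ in the sample. By Lemma 6,

$$V(x_N^*)=2\varepsilon(1-U/h).$$

So $V(x_N^*)\le\varepsilon$ requires $U\ge h/2$. Since $\mathbb E\,U\le2\varepsilon N$, Markov's inequality gives $1/2\le1-\delta\le4\varepsilon N/h$. Thus $N\ge h/(8\varepsilon)\ge\kappa/(64\varepsilon)$.

Also $\delta\ge\Pr(U=0)=(1-2\varepsilon)^N\ge e^{-4\varepsilon N}$, which gives the second bound. ∎

*Proof of Theorem 2(b).* Take $X=[0,1]^D$ and $f(x)=\sum_ix_i$. Let $C$ equal each facet $\{x\in X:x_i=1\}$ with probability $2\varepsilon/D$, and let $C=X$ otherwise. Then $J_N$ equals the number $U$ of distinct sampled facets. Every $x\in X$ with $V(x)\le\varepsilon$ has $f(x)\ge D/2$. So an admissible rule can succeed only if $U\ge D/2$, and the previous calculation applies with $h=D$. ∎

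## 5. Proof of Theorem 2(a)

Proposition 5 spends $O(D)$ constraints each time the dimension drops by one. Here we find a suitable flat in a single step.

### 5.1 Two lemmas

**Lemma 7 (distant sets with equal values).** *Let $m=3s$ and $0\le h<s$, where $s,h$ are integers. Suppose a map $F$ on the subsets of $[m]$ changes value at most $h$ times along every maximal chain. Then there are $S,T$ with $F(S)=F(T)$ and $|S\setminus T|\ge(s-h)/2$.*

*Proof.* Form a graph on the subsets whose sizes lie in $[s,2s]$. Join two sets if they differ in one element and have the same value of $F$. Let $r$ be the largest minimum degree of a nonempty subgraph. By repeatedly deleting a vertex of minimum degree, we assign each edge to one of its endpoints so that no vertex receives more than $r$ edges.

Take a uniformly random maximal chain $S_0\subset\dots\subset S_m$. At least $s-h$ of its steps are edges of the graph. Given $S_t$ with $s\le t\le2s$, a specified edge at $S_t$ belongs to the chain with probability $1/t$ or $1/(m-t)$, hence at most $1/s$. Counting each edge at its assigned endpoint gives

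$$s-h\le(s+1)r/s.$$

Thus $r>s-h-1$, and so $r\ge s-h$.

In a subgraph of minimum degree $r$ we can walk for $r$ steps, each time changing an element that has not been changed before. The endpoints $S,T$ satisfy $F(S)=F(T)$ and $|S\triangle T|=r$. Exchange their names if necessary. ∎

Put $\Delta=D+1$. The next lemma is a version of the quantitative Helly theorems of Ivanov and Naszódi [17] and Almendra-Hernández, Ambrus and Kendall [2]. We include a proof by their maximal-simplex method.

**Lemma 8.** *Let $H_0,\dots,H_m$ be closed convex subsets of an affine space $F$ of dimension $r\le D$. Suppose their intersection $K$ is compact and has affine hull $F$, and let $g$ be its centroid. Then at most $2D+1$ of the sets have intersection contained in $g+\Delta^2(K-g)$.*

*Proof.* The case $r=0$ is trivial. Otherwise identify $(F,g)$ with $(\mathbb R^r,0)$. The union of polars $U=\bigcup_iH_i^\circ$ is compact, and $K^\circ=\operatorname{conv}U$ is a convex body.

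Choose $v_1,\dots,v_r\in U$ maximizing $|\det(v_1,\dots,v_r)|$. By Cramer's rule, each $v\in U$ is a linear combination of the $v_j$ with coefficients in $[-1,1]$.

The centroid inequality gives $-K^\circ\subseteq rK^\circ$, so $w=-r^{-2}\sum_jv_j$ lies in $K^\circ$. By Carathéodory's theorem, $w$ is a convex combination of at most $r+1$ points of $U$. Select at most $2r+1$ sets $H_i$ whose polars cover these points and the $v_j$.

Every $x$ in the intersection of the selected sets satisfies $\langle v_j,x\rangle\le1$ for all $j$, and $\sum_j\langle v_j,x\rangle\ge-r^2$. Hence, for every $v\in U$,

$$\langle v,x\rangle\le\sum_j|\langle v_j,x\rangle|=2\sum_j\max\{\langle v_j,x\rangle,0\}-\sum_j\langle v_j,x\rangle\le2r+r^2\le\Delta^2.$$

Therefore $x\in\Delta^2K$. ∎

### 5.2 A list of candidates

Set

$$q=\Delta^2,\qquad\theta=\frac1{2\Delta^3},\qquad\Lambda=(5\Delta^5)^n.$$

Fix a compact convex set $Y$ and closed convex sets $G_1,\dots,G_m$. In this section write $K_S=Y\cap\bigcap_{i\in S}G_i$. For $a\in\{0,\dots,q-1\}^n$, let

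$$F_a(S)=\operatorname{aff}\{x\in K_S:\pi x\in a+q\mathbb Z^n\}.$$

Guessing the residue of a solution modulo a polynomially large integer is a device also used by Dadush, Eisenbrand and Rothvoss [11] for integer programming.

For $T,B,B'\subseteq[m]$, build a list $\mathcal L(T,B,B')\subseteq Y\cap M$ by performing the following steps for each $a$.

1. Let $P=\pi(K_B\cap F_a(T))$. Skip this $a$ if $P$ is empty.
2. Scanning $P\cap\mathbb Z^n$ in lexicographic order, greedily choose a maximal subset $Z$ in which no two distinct points differ by an element of $\theta(P-P)$.
3. For each $z\in Z$, add to the list the lexicographically least point of $K_{B'}\cap\pi^{-1}(z)$, if that set is nonempty.

The list depends only on $Y$ and the sets $G_i$ with $i\in T\cup B\cup B'$.

The sets $z+\frac\theta2(P-P)$, $z\in Z$, are disjoint and lie in one translate of $(1+\frac\theta2)(P-P)$. Comparing volumes in the affine hull of $P$ gives $|Z|\le(1+2/\theta)^n\le(5\Delta^3)^n$. There are $q^n$ choices of $a$, so

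$$|\mathcal L(T,B,B')|\le\Lambda.$$

Let $\mathcal L$ be the union of all these lists. Then $|\mathcal L|\le8^m\Lambda$.

The key fact is that some candidate satisfies many constraints that were not used to construct it.

**Proposition 9.** *Let $m=3s$ for an integer $s\ge14\Delta$, and suppose $K_{[m]}\cap M\ne\emptyset$. Then there are $T,B,B',I\subseteq[m]$ such that $I$ is disjoint from $T\cup B\cup B'$, $|I|\ge s/4$, and $\mathcal L(T,B,B')$ meets $K_I$.*

*Proof.* **Finding the flat.** Let $a$ be the residue modulo $q$ of the integer part of some point of $K_{[m]}\cap M$. The flats $F_a(S)$ are nonempty and shrink as $S$ grows. So they change at most $D$ times along a chain. Lemma 7 gives $S,T$ with

$$F_a(S)=F_a(T)=:F,\qquad|S\setminus T|\ge(s-D)/2.$$

The compact convex set $K=K_S\cap F$ has affine hull $F$. Let $g$ be its centroid. Apply Lemma 8 to $Y\cap F$ and the sets $G_i\cap F$, $i\in S$. We get $B\subseteq S$ with $|B|\le2D+1$ and

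$$K\subseteq K_B\cap F\subseteq g+\Delta^2(K-g).$$

Put $E=\pi K-\pi K$, a symmetric convex set. The set $P$ of step 1 satisfies

$$\pi K\subseteq P,\qquad\theta(P-P)\subseteq\theta\Delta^2E=\frac1{2\Delta}E.\tag{4}$$

The centroid inequality gives $K-K\subseteq\Delta(K-g)$, so

$$\pi g+\frac1\Delta E\subseteq\pi K.\tag{5}$$

**Finding the integer part.** Since $F=F_a(S)$, the flat $\pi F$ is the affine hull of some points $p_0,\dots,p_r\in\pi K\cap(a+q\mathbb Z^n)$ with $r\le n$. The vectors $b_j=(p_j-p_0)/q$ are integral and lie in $E/q$. Write $\pi g=p_0+\sum_j\lambda_jb_j$ and round each $\lambda_j$ to a nearest integer. This gives $z_0\in\mathbb Z^n$ with

$$z_0-\pi g\in\frac n{2q}E\subseteq\frac1{2\Delta}E.$$

By (4) and (5), $z_0\in P$. By the maximality of $Z$, some $z\in Z$ satisfies $z-z_0\in\theta(P-P)$. Now (4) gives $z-\pi g\in E/\Delta$, and (5) gives $z\in\pi K$.

**Finding the continuous part.** The set $K_S\cap\pi^{-1}(z)$ is therefore nonempty. Let $x$ be its lexicographically least point. Apply Helly's theorem to the convex set of points of $Y\cap\pi^{-1}(z)$ that are lexicographically smaller than $x$. We get $B'\subseteq S$ with $|B'|\le d+1$ such that $x$ is also the least point of $K_{B'}\cap\pi^{-1}(z)$. Thus $x\in\mathcal L(T,B,B')$.

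Finally, let $I=S\setminus(T\cup B\cup B')$. Then $x\in K_S\subseteq K_I$, and

$$|I|\ge\frac{s-D}2-(2D+1)-(d+1)\ge\frac s2-\frac72\Delta\ge\frac s4.\qquad∎$$

**Lemma 10.** *Let $m=3s$ for an integer $s\ge14\Delta$, and fix $Y$. Let $G_1,\dots,G_m$ be independent, each the intersection of $b=\lceil128/\varepsilon\rceil$ independent copies of $C$. Then*

$$\Pr\big(K_{[m]}\cap M\ne\emptyset\ \text{ and }\ V(x)>\varepsilon/4\text{ for all }x\in\mathcal L\big)\le\Lambda e^{-s}.$$

*Proof.* Fix $(T,B,B',I)$ with $I$ disjoint from $T\cup B\cup B'$ and $|I|\ge s/4$. Condition on the sets $G_i$ with $i\notin I$. This fixes $\mathcal L(T,B,B')$. A point of this list with $V(x)>\varepsilon/4$ lies in $K_I$ with probability at most

$$e^{-b\varepsilon|I|/4}\le e^{-8s}.$$

There are at most $9^m=729^s\le e^{7s}$ such quadruples, and each list has at most $\Lambda$ points. Proposition 9 and a union bound finish the proof. ∎

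### 5.3 The rule

Put

$$s=\big\lceil\max\{14\Delta,\ \ln(4\Lambda/\delta)\}\big\rceil,\qquad m=3s,\qquad N'=\Big\lceil\frac{12}\varepsilon\ln\frac{4\cdot8^m\Lambda}\delta\Big\rceil,$$

and let $b=\lceil128/\varepsilon\rceil$. Use two batches of $mb$ samples each and a validation batch of $N'$ samples. Ignore any further samples.

1. For $j=1,2$, compute the optimal value $t_j$ of the scenario program on batch $j$, and set $Y_j=\{x\in X:f(x)\le t_j\}$.
2. Build the list $\mathcal L_1$ of §5.2 from $Y_1$ and the $m$ block intersections of batch 2. Build $\mathcal L_2$ from $Y_2$ and batch 1 in the same way.
3. Return a point $\hat x\in\mathcal L_1\cup\mathcal L_2$ that violates the fewest validation constraints, breaking ties lexicographically.

**Admissibility.** Suppose the full scenario program is feasible. Then $t_1,t_2\le J_N$, so every candidate lies in $X\cap M$ and has cost at most $J_N$. Choose $j$ with $t_j=\max\{t_1,t_2\}$. The optimum of the other batch lies in $Y_j\cap M$ and satisfies all the constraints of that batch. So the hypothesis of Proposition 9 holds for $\mathcal L_j$. In particular, this list is nonempty.

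**Violation probability.** For each fixed $j\in\{1,2\}$, the set $Y_j$ is independent of the other batch. Apply Lemma 10 conditionally on batch $j$, and take a union bound over $j$. By the previous paragraph, the probability that the full program is feasible but no candidate has $V\le\varepsilon/4$ is at most $2\Lambda e^{-s}\le\delta/2$.

Now condition on the first two batches. The Chernoff bounds give the following.

* A point with $V\le\varepsilon/4$ violates at least $\varepsilon N'/2$ validation constraints with probability at most $e^{-\varepsilon N'/12}$.
* A point with $V>\varepsilon$ violates at most $\varepsilon N'/2$ of them with probability at most $e^{-\varepsilon N'/8}$.

There are at most $2\cdot8^m\Lambda$ candidates. So with probability at least $1-\delta/2$, neither event occurs for any candidate. In that case, if some candidate has $V\le\varepsilon/4$, then $V(\hat x)\le\varepsilon$. Altogether, $\Pr(V(\hat x)>\varepsilon)\le\delta$.

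**Sample size.** The rule uses $2mb+N'=O(s/\varepsilon)$ samples. Since

$$n\ln\Delta=n\ln(n+1)+n\ln\Big(1+\frac d{n+1}\Big)\le n\ln(n+1)+d,$$

we have $s=O(n\ln(n+1)+d+\ln(1/\delta))$. This proves Theorem 2(a). ∎

## 6. Proof of Corollary 3

For every subfamily of at most $N$ members, choose a common point in $M$. Replace each member of $\mathcal F$ by the convex hull of the chosen points that it contains. This shrinks the members to polytopes and preserves the hypothesis.

Let $X$ be the convex hull of all the chosen points, let $f=0$, and let $C$ be the polytope of a uniformly random member. Every scenario program with $N$ samples is feasible. By Theorem 2(a), with positive probability the rule returns a point $\hat x\in M$ with $V(\hat x)\le\varepsilon$. Such a point lies in at least $(1-\varepsilon)|\mathcal F|$ of the original members. ∎

The corollary fails for $N\le D$, whatever the value of $\varepsilon<1$. To see this, take many rational hyperplanes in general position, scaled so that all vertices of their arrangement are integral. Any $D$ of them share an integer point, but no point lies on more than $D$.

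## 7. What remains open

Theorem 1 determines the sample complexity of the scenario program up to an absolute constant, simultaneously in $n$, $d$, $\varepsilon$ and $\delta$. We have not optimized that constant, and for small $n$ the bound of [8] is numerically better.

Theorem 2 concerns samples only, since its rule solves exponentially many auxiliary problems. We do not know whether the factor $\log(n+1)$ in Theorem 2 and Corollary 3 can be removed.

## References

1. T. Alamo, R. Tempo, E. F. Camacho. Randomized strategies for probabilistic solutions of uncertain feasibility and optimization problems. *IEEE Trans. Automat. Control* 54 (2009).
2. V. H. Almendra-Hernández, G. Ambrus, M. Kendall. Quantitative Helly-type theorems via sparse approximation. arXiv:2108.05745.
3. G. Averkov, R. Weismantel. Transversal numbers over subsets of linear spaces. *Adv. Geom.* 12 (2012).
4. I. Bárány, J. Matoušek. A fractional Helly theorem for convex lattice sets. *Adv. Math.* 174 (2003).
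5. A. Barvinok. *A Course in Convexity.* American Mathematical Society, 2002.
6. O. Bousquet, S. Hanneke, S. Moran, N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. *COLT*, 2020.
7. G. Calafiore, M. C. Campi. Uncertain convex programs: randomized solutions and confidence levels. *Math. Program.* 102 (2005).
8. G. C. Calafiore, D. Lyons, L. Fagiano. On mixed-integer random convex programs. *IEEE Conference on Decision and Control*, 2012, 3508–3513.
9. M. C. Campi, S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.* 19 (2008).
10. H. Cheng, Y. Zheng, M. Molinaro, A. Basu. Sample complexity of stochastic optimization with integer variables. arXiv:2605.07239.
11. D. Dadush, F. Eisenbrand, T. Rothvoss. From approximate to exact integer programming. *IPCO*, 2023.
12. M. Darnstädt, T. Doliwa, H. U. Simon, S. Zilles. Order compression schemes. *ALT*, 2013.
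13. D. P. de Farias, B. Van Roy. On constraint sampling in the linear programming approach to approximate dynamic programming. *Math. Oper. Res.* 29 (2004).
14. J. A. De Loera, R. N. La Haye, D. Oliveros, E. Roldán-Pensado. Beyond chance-constrained convex mixed-integer optimization: a generalized Calafiore–Campi algorithm and the notion of $S$-optimization. arXiv:1504.00076.
15. J.-P. Doignon. Convexity in cristallographical lattices. *J. Geom.* 3 (1973).
16. S. Grammatico, X. Zhang, K. Margellos, P. Goulart, J. Lygeros. A scenario approach for non-convex control design. arXiv:1401.2200.
17. G. Ivanov, M. Naszódi. A quantitative Helly-type theorem: containment in a homothet. *SIAM J. Discrete Math.* 36 (2022).
18. H. Lam, F. Li. General feasibility bounds for sample average approximation via Vapnik–Chervonenkis dimension. arXiv preprint, March 2021.
19. H. W. Lenstra, Jr. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8 (1983).
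20. N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
21. J. Luedtke, S. Ahmed. A sample approximation approach for optimization with probabilistic constraints. *SIAM J. Optim.* 19 (2008).
22. P. Mohajerin Esfahani, T. Sutter, J. Lygeros. Performance bounds for the scenario approach and an extension to a class of non-convex programs. arXiv:1307.0345.
23. C. Ning, F. You. Optimization under uncertainty in the era of big data and deep learning: when machine learning meets mathematical programming. arXiv:1904.01934.
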